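\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand\id{\operatorname{id}}
\newcommand\cof{\operatorname{cof}}
\newcommand\cell{\operatorname{cell}}
\newcommand\colim{\operatorname{colim}}
\newcommand\Set{\mathbf{Set}}
\newcommand\Cx{\mathbf{Cx}}
\newcommand\CAT{\mathbf{CAT}}
\newcommand\CELL{\mathbf{CELL}}
\newcommand\COMB{\mathbf{COMB}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\cg{\mathcal{G}}
\newcommand\ch{\mathcal{H}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
\newcommand\cw{\mathcal{W}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}
\newcommand\cz{\mathcal{Z}}


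\begin{document}
\title{Presentations of cofibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Makkai and Rosick\'y that combinatorial categories are closed under pseudopullbacks, and more generally under PIE-limits. Cofibrations presented as retracts of cell complexes form a locally presentable category, and passing to the set of cells reduces the theorem to an elementary fact about colimits of sets. Good colimits are not needed.
\end{abstract}

\maketitle

\section{Introduction}
A combinatorial category is a locally presentable category with a class of cofibrations generated by a set of morphisms. Makkai and Rosick\'y proved that these categories are closed under pseudopullbacks (\cite{MR} 3.2). As they observed in \cite{MR} 3.8, this amounts to saying that the preimage of the class of cofibrations under a colimit preserving functor $F:\ck\to\cl$ is again generated by a set. Their proof first eliminates retracts (\cite{L} A.1.5.12) and rewrites cell complexes as good colimits by the fat small object argument (\cite{MRV}). It then matches two good diagrams by a back-and-forth construction inside a transfinite recursion, and makes the resulting links small by a second back-and-forth construction. Lieberman, Rosick\'y and Vasey \cite{LRV} found a simpler argument, based on stable independence, for cofibrations which are coherent and $\aleph_0$-continuous. Cox, Kamsma and Rosick\'y \cite{CKR} repaired a gap in the underlying characterization, using the fat small object argument. They also characterized cellular generation without these two hypotheses, by means of partially elementary subuniverses of the universe of sets. The methods of \cite{GKR} lift weak factorization systems along any such $F$, but they yield generation by a small category, which is weaker than generation by a set.

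Our aim is a short proof of the full theorem. We equip a morphism $f$ of $\ck$ with a presentation of $Ff$ as a retract of a cell complex. Presentations form a locally presentable category, and the set of cells is a colimit preserving functor on it. Because of this alone, every presentation is built from small ones by attaching morphisms which are injective on cells. Such a morphism gives a square in $\ck$ whose pushout corner is sent by $F$ to a cofibration, and these corners are the required generators. Besides basic properties of presentable objects, we use only the ordinary small object argument and the limit theorem for locally presentable categories. Both are used in \cite{MR} too; the second is what makes the pseudopullback locally presentable in the first place. Elimination of retracts comes out as a consequence. The proof is complete at the end of Section 4. In Section 5 we check that it also gives the bound on the size of generators contained in the original proof.

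Several ingredients have a history. Our category of complexes is a variant of the one introduced by Athorne \cite{A} for topological spaces. Treating cofibrations as objects with structure is the usual method for accessible weak factorization systems (see \cite{GKR}), and squares whose corner is a cofibration are central to \cite{LRV} and \cite{CKR}. The closure argument in \ref{sets} goes back to Kaplansky \cite{K}, and is combined there with the familiar way of generating monomorphisms by unions (see \cite{B} 1.12). What we add is the reduction, through the set of cells, to a situation where this easy argument suffices. Our terminology is that of \cite{MR} and \cite{AR}.

\section{Cellular generation}
A chain $(C_i)_{i\leq\lambda}$ is \textit{smooth} if $C_j=\colim_{i<j}C_i$ for all limit ordinals $0<j\leq\lambda$. Its \textit{links} are the morphisms $C_i\to C_{i+1}$ and its \textit{composite} is $C_0\to C_\lambda$. For a class $\cx$ of morphisms in a cocomplete category, $\cell(\cx)$ is the closure of $\cx$ under pushouts and composites of smooth chains, and $\cof(\cx)$ is its closure under these operations and retracts.

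\begin{defi}[\cite{MR}]\label{comb}
A \textit{cellular category} is a cocomplete category with a class of morphisms, called cellular, which includes the isomorphisms and is stable under pushouts and composites of smooth chains. It is \textit{combinatorial} if it is locally presentable and this class is $\cof(\cx)$ for a set $\cx$. In that case we write the class as $\cof(\ck)$ and call its members \textit{cofibrations}.

Cellular categories, functors preserving colimits and cellular morphisms, and natural transformations form the 2-category $\CELL$. Its full sub-2-category of combinatorial categories is $\COMB$.
\end{defi}

The next two remarks state the classical results on which we rely.

\begin{rem}[Small object argument]\label{soa}
Let $\cx$ be a set of morphisms with $\lambda$-presentable domains in a locally presentable category, where $\lambda$ is a regular cardinal. Then $\cof(\cx)$ is the class of morphisms having the left lifting property with respect to all morphisms with the right lifting property with respect to $\cx$. Each member of $\cof(\cx)$ is a retract of the composite of a smooth chain $(C_i)_{i\leq\lambda}$ whose links are pushouts of coproducts of morphisms from $\cx$. See \cite{Ho} 2.1.14, its proof, and 2.1.15.
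\end{rem}

\begin{rem}[Limit theorem]\label{lim}
Small products of locally presentable categories are locally presentable. Let $G,H:\ca\to\cb$ be colimit preserving functors between locally presentable categories and $\varphi,\psi:G\to H$ natural transformations. Then the \textit{inserter}, which is the category of pairs $(A,\,GA\to HA)$, and the \textit{equifier}, which is the full subcategory of $\ca$ given by $\varphi_A=\psi_A$, are locally presentable, and their colimits are calculated in $\ca$. See \cite{Bi}, or \cite{AR} 2.72 and 2.76.

Thus local presentability survives when we insert a morphism or impose an equation. It also survives when we require $\varphi_A$ to be invertible, since this means inserting one morphism and imposing two equations. Using products, a set of operations of one kind can be performed at once.
\end{rem}

Let $\ck^2$ be the category of morphisms of a cocomplete category $\ck$. A morphism $u:f\to f'$ in $\ck^2$ is a commutative square
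$$
\xymatrix@=3pc{
A' \ar[r]^{f'} & B' \\
A \ar[u] \ar[r]_{f} & B \ar[u]
}
$$
and its \textit{corner} is the induced morphism $\widehat{u}:A'\amalg_A B\to B'$. The corner is functorial in the square, is preserved by colimit preserving functors, and does not change when the square is transposed. The following lemma is standard (compare \cite{Ho} 4.2.4).

\begin{lemma}\label{corner}
Let $\cy$ be a class of morphisms of $\ck^2$ and $\widehat{\cy}$ the class of their corners. If $u\in\cell(\cy)$ then $\widehat{u}\in\cell(\widehat{\cy})$.
\end{lemma}
\begin{proof}
Let $u$, as displayed above, be a pushout of a morphism $v$ from $X\to Y$ to $X'\to Y'$. Then $A'\amalg_AB=(X'\amalg_XY)\amalg_YB$ and $B'=Y'\amalg_YB$. So $\widehat{u}$ arises from $\widehat{v}$ by applying $-\amalg_YB$, and is a pushout of $\widehat{v}$.

Next, let $u$ be the composite of a smooth chain $(A_i\to B_i)_{i\leq\mu}$ in $\ck^2$ with links $u_i$. The objects $A_\mu\amalg_{A_i}B_i$ form a smooth chain with composite $\widehat{u}$. Its $i$-th link arises from $\widehat{u}_i$ by applying $A_\mu\amalg_{A_{i+1}}-$, and is a pushout of $\widehat{u}_i$.
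\end{proof}

\begin{lemma}\label{sets}
Let $\cw$ be a locally presentable category and $N:\cw\to\Set$ a colimit preserving functor. There is a set $\cy$ of morphisms of $\cw$ such that $Nv$ is injective for each $v\in\cy$, and $0\to W$ belongs to $\cell(\cy)$ for each object $W$.
\end{lemma}
\begin{proof}
Take a set $\cg$ of objects such that every object is a colimit of objects from $\cg$. Take an uncountable regular cardinal $\kappa$ such that each $G\in\cg$ is $\kappa$-presentable and $|NG|<\kappa$. Let $\cy$ be a set of representatives of the morphisms $v$ between $\kappa$-presentable objects for which $Nv$ is injective.

Write $W$ as the colimit of a diagram $D$ with values in $\cg$. Composition in the index category plays no role in the colimit, so we regard $D$ as indexed by a directed graph $\Gamma$. For a subgraph $\Delta$, let $W_\Delta$ be the colimit of the restriction of $D$ to $\Delta$. A cocone on a union of subgraphs is a family of cocones agreeing on common vertices. Hence $\Delta\mapsto W_\Delta$ takes unions of chains to colimits, and
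$$
\xymatrix@=3pc{
W_\Delta \ar[r] & W_{\Delta\cup\Sigma} \\
W_{\Delta\cap\Sigma} \ar[u] \ar[r] & W_\Sigma \ar[u]
}
$$
is a pushout for any subgraphs $\Delta$ and $\Sigma$.

Since $N$ preserves colimits, $NW_\Delta$ is the set of pairs $(d,x)$, where $d$ is a vertex of $\Delta$ and $x\in NDd$, modulo zigzags along edges of $\Delta$. For $\Delta=\Gamma$, choose a base point in each equivalence class, and for each pair $(d,x)$ choose a finite zigzag joining it to its base point. Call a subgraph \textit{closed} if, with each vertex $d$, it contains the vertices and edges of $\Gamma$ used by the chosen zigzags of all the pairs $(d,x)$. We observe the following.
\begin{enumerate}
\item Unions and intersections of closed subgraphs are closed.
\item If $\Delta$ is closed then $NW_\Delta\to NW$ is injective. Indeed, two pairs over $\Delta$ with the same image in $NW$ are joined within $\Delta$ to the same base point.
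\item Each vertex and each edge lies in a closed subgraph of cardinality $<\kappa$. Indeed, a vertex requires fewer than $\kappa$ finite zigzags, and we add the required zigzags $\omega$ times.
\end{enumerate}

By (3), $\Gamma=\bigcup_{i<\mu}\Sigma_i$ with each $\Sigma_i$ closed and of cardinality $<\kappa$. Put $\Delta_j=\bigcup_{i<j}\Sigma_i$ for $j\leq\mu$. The objects $W_{\Delta_j}$ form a smooth chain with composite $0\to W$, whose $i$-th link is a pushout of
$$
v_i:W_{\Delta_i\cap\Sigma_i}\to W_{\Sigma_i}.
$$
Both objects here are $\kappa$-presentable, being $\kappa$-small colimits of objects from $\cg$. By (1) and (2), the map $NW_{\Delta_i\cap\Sigma_i}\to NW$ is injective, and hence so is its first factor $Nv_i$. Thus $v_i$ is isomorphic to a member of $\cy$.
\end{proof}

\section{Complexes and presentations}
Throughout this section, $F:\ck\to\cl$ is a colimit preserving functor between locally presentable categories and $\cx$ is a set of morphisms of $\cl$. An object $S$ of $\Set/\cx$ is a family $(x_e)_{e\in S}$ of members of $\cx$. We denote its coproduct in $\cl^2$ by
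$$
TS:T_0S\to T_1S.
$$
This defines a colimit preserving functor $T:\Set/\cx\to\cl^2$.

\begin{defi}\label{complex}
A \textit{complex} $C$ of height $\lambda$ consists of a smooth chain $(C_i)_{i\leq\lambda}$ in $\cl$ and, for each $i<\lambda$, an object $S_i$ of $\Set/\cx$ and a pushout
$$
\xymatrix@=3pc{
C_i \ar[r] & C_{i+1} \\
T_0S_i \ar[u] \ar[r]_{TS_i} & T_1S_i \ar[u]
}
$$
We write $\overline{C}:C_0\to C_\lambda$ for the composite and call the elements of $\coprod_{i<\lambda}S_i$ the \textit{cells} of $C$. A morphism $u:C\to C'$ consists of morphisms $u_i:C_i\to C'_i$ in $\cl$ and $S_i\to S'_i$ in $\Set/\cx$ commuting with the chains and with the displayed squares. The resulting category is denoted by $\Cx_\lambda$.
\end{defi}

We now fix a regular cardinal $\lambda$ such that the domains of the members of $\cx$ are $\lambda$-presentable.

\begin{defi}\label{pres}
A \textit{presentation} of a morphism $f$ of $\ck$ is a complex $C$ of height $\lambda$ together with morphisms $s:Ff\to\overline{C}$ and $r:\overline{C}\to Ff$ in $\cl^2$ such that $rs=\id$. The category $\cw$ has the quadruples $(f,C,s,r)$ as objects. Its morphisms are pairs of morphisms $f\to f'$ in $\ck^2$ and $C\to C'$ in $\Cx_\lambda$ commuting with $s$ and $r$. The functors
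$$
U:\cw\to\ck^2\qquad\text{and}\qquad N:\cw\to\Set
$$
send $(f,C,s,r)$ to $f$ and to the set of cells of $C$, respectively.
\end{defi}

By \ref{soa}, $f$ has a presentation whenever $Ff\in\cof(\cx)$.

\begin{lemma}\label{lp}
The category $\cw$ is locally presentable, and $U$ and $N$ preserve colimits.
\end{lemma}
\begin{proof}
We apply \ref{lim}. Start from the product of $(\Set/\cx)^\lambda$ with the category of all chains $(C_i)_{i\leq\lambda}$ in $\cl$. Insert morphisms $TS_i\to(C_i\to C_{i+1})$ in $\cl^2$ for $i<\lambda$. Then require the comparison morphisms
$$
C_i\amalg_{T_0S_i}T_1S_i\to C_{i+1}\qquad\text{and}\qquad\colim_{i<j}C_i\to C_j
$$
to be invertible, for $i<\lambda$ and for limit ordinals $0<j\leq\lambda$. This gives $\Cx_\lambda$. We get $\cw$ from $\ck^2\times\Cx_\lambda$ by inserting $s$ and $r$ and imposing $rs=\id$. All functors involved preserve colimits, because $F$ and $T$ do and colimits commute with colimits. So $\cw$ is locally presentable and its colimits are calculated separately on $f$, the $C_i$ and the $S_i$.
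\end{proof}

\begin{lemma}\label{inj}
Let $v$ be a morphism of $\cw$ such that $Nv$ is injective. Then $F$ sends the corner of $Uv$ to $\cof(\cx)$.
\end{lemma}
\begin{proof}
Let $u:C\to C'$ be the morphism of complexes underlying $v$. The square $FUv$ is a retract of the square $\overline{u}:\overline{C}\to\overline{C'}$. Since $F$ preserves corners, it suffices to show that the corner of $\overline{u}$ is in $\cof(\cx)$.

The components $u_i:C_i\to C'_i$, viewed as objects of $\cl^2$, form a smooth chain whose composite is the transpose of $\overline{u}$. Its $i$-th link is a pushout in $\cl^2$ of the square
$$
\xymatrix@=3pc{
T_0S'_i \ar[r]^{TS'_i} & T_1S'_i \\
T_0S_i \ar[u] \ar[r]_{TS_i} & T_1S_i \ar[u]
}
$$
read from left to right. By injectivity, $S'_i\cong S_i\amalg R_i$ for some $R_i$ in $\Set/\cx$. So the corner of this square is $\id_{T_1S_i}\amalg\, TR_i$, which is in $\cof(\cx)$. Now apply \ref{corner}.
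\end{proof}

\begin{rem}
Injectivity cannot be dropped. Let $F$ be the identity of $\Set$ and $\cx=\{0\to1\}$. Identifying two cells gives a morphism of presentations whose corner is $2\to1$, and this is not a cofibration.
\end{rem}

\section{Limits of combinatorial categories}

\begin{theo}\label{left}
Let $F:\ck\to\cl$ be a colimit preserving functor from a locally presentable category to a combinatorial category. Then there is a set $\cz$ of morphisms of $\ck$ such that
$$
F^{-1}\cof(\cl)=\cell(\cz)=\cof(\cz).
$$
\end{theo}
\begin{proof}
Write $\cof(\cl)=\cof(\cx)$ for a set $\cx$ and form $\cw$, $U$ and $N$ as in \ref{pres}. By \ref{lp}, we can apply \ref{sets} to $N$ and obtain a set $\cy$. Let $\cz$ consist of the corners of the squares $Uv$ with $v\in\cy$. By \ref{inj}, $F\cz\subseteq\cof(\cl)$. As $F$ preserves colimits, $\cof(\cz)\subseteq F^{-1}\cof(\cl)$.

Conversely, let $Ff$ be a cofibration. Then $f=UW$ for some $W$ in $\cw$. Since $0\to W$ is in $\cell(\cy)$ and $U$ preserves colimits, the square $\id_0\to f$ is in $\cell(U\cy)$. Its corner is $f$, so $f\in\cell(\cz)$ by \ref{corner}.
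\end{proof}

\begin{lemma}\label{prod}
A small product of combinatorial categories $\ck_j$, with cofibrations defined coordinatewise, is combinatorial.
\end{lemma}
\begin{proof}
Let $\cof(\ck_j)=\cof(\cx_j)$ for sets $\cx_j$. Let $\cx$ consist of the morphisms having one coordinate in the corresponding $\cx_j$ and all other coordinates equal to $\id_0$. Members of $\cof(\cx)$ are coordinatewise cofibrations. If $p$ has the right lifting property with respect to $\cx$, then each $p_j$ has it with respect to $\cx_j$. So every coordinatewise cofibration lifts against $p$, and belongs to $\cof(\cx)$ by \ref{soa}.
\end{proof}

\begin{theo}[\cite{MR} 3.2]\label{main}
Pseudopullbacks exist in $\COMB$ and are calculated as in $\CELL$.
\end{theo}
\begin{proof}
Let $G:\ck\to\cm$ and $H:\cl\to\cm$ be morphisms of $\COMB$. Their pseudopullback $\cp$ in the 2-category $\CAT$ of categories consists of the triples $(K,L,t)$ with $t:GK\to HL$ invertible. By \ref{lim}, $\cp$ is locally presentable and the projection
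$$
P:\cp\to\ck\times\cl
$$
creates colimits. Declare a morphism of $\cp$ cellular if both of its components are cofibrations. A functor from a cellular category to $\cp$ then preserves colimits and cellular morphisms exactly when its two components do. So $\cp$ is the pseudopullback in $\CELL$. Its class of cellular morphisms is $P^{-1}\cof(\ck\times\cl)$, and therefore $\cp$ is combinatorial by \ref{prod} and \ref{left}. Since $\COMB$ is full in $\CELL$, it is the pseudopullback in $\COMB$ as well.
\end{proof}

\begin{coro}[\cite{MR} 3.3]\label{pie}
Products, inserters and equifiers, and hence all PIE-limits, exist in $\COMB$ and are calculated as in $\CELL$.
\end{coro}
\begin{proof}
Products are given by \ref{prod}. An inserter or equifier of data with domain $\ck$ is formed in $\CAT$, and its cellular morphisms are those sent to cofibrations by the forgetful functor to $\ck$. It is combinatorial by \ref{lim} and \ref{left}.
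\end{proof}

\section{The size of generators}
The proof in \cite{MR} also bounds the size of the generators (see \cite{He}, Appendix B, for statements of this kind). No bound is needed for \ref{main}, but we can recover this one by keeping track of presentable objects.

Let $\kappa$ be an uncountable regular cardinal. We use Ulmer's refinement of \ref{lim} (see \cite{P} 2.1, 3.1 and 4.1). Suppose that the given categories are locally $\kappa$-presentable, the given functors preserve colimits and $\kappa$-presentable objects, and products have fewer than $\kappa$ factors. Then the product, inserter or equifier is locally $\kappa$-presentable, and its $\kappa$-presentable objects are those whose underlying objects are $\kappa$-presentable. This also covers categories of diagrams of size $<\kappa$, which are built by these three operations.

\begin{theo}\label{size}
In \ref{left}, assume that $\ck$ and $\cl$ are locally $\kappa$-presentable, that $F$ preserves $\kappa$-presentable objects, and that $\cof(\cl)=\cof(\cx)$ for a set $\cx$ of morphisms between $\kappa$-presentable objects. Then $\cz$ can be chosen to consist of morphisms between $\kappa$-presentable objects.
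\end{theo}
\begin{proof}
Take $\lambda=\kappa$ in \ref{pres}. It suffices to show that $\cw$ is locally $\kappa$-presentable and that $U$ and $N$ preserve $\kappa$-presentable objects. For then the proof of \ref{sets} works with this $\kappa$, and $\cz$ consists of corners of squares of $\kappa$-presentable objects.

The $\kappa$-presentable objects of $\Set/\cx$ are the families of cardinality $<\kappa$, and $T$ sends them to $\kappa$-presentable objects. For an ordinal $\alpha<\kappa$, the construction in \ref{lp} therefore shows that $\Cx_\alpha$ is locally $\kappa$-presentable. Its $\kappa$-presentable objects are the complexes with all $C_i$ $\kappa$-presentable and with fewer than $\kappa$ cells.

Truncation $\Cx_\kappa\to\Cx_\alpha$ preserves colimits. It has a left adjoint, which prolongs a complex by identities and empty sets of cells, and this left adjoint consequently preserves $\kappa$-presentable objects. Let $\ch$ be a representative set of the prolongations of $\kappa$-presentable complexes of heights $<\kappa$. Each complex of height $\kappa$ is the colimit of its prolonged truncations, and these are colimits of objects from $\ch$. So $\ch$ is a strong generator consisting of $\kappa$-presentable objects. It follows that $\Cx_\kappa$ is locally $\kappa$-presentable and that its $\kappa$-presentable objects lie in the closure of $\ch$ under $\kappa$-small colimits and retracts (see \cite{AR} 1.20 and the proof of 1.11). Hence a $\kappa$-presentable $C$ in $\Cx_\kappa$ has fewer than $\kappa$ cells, and $\overline{C}$ is $\kappa$-presentable in $\cl^2$.

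Finally, $\cw$ arises from $\ck^2\times\Cx_\kappa$ by two inserters and an equifier. Ulmer's refinement applies to these and gives the claim.
\end{proof}

\begin{rem}
(1) In \ref{main}, let $\ck$, $\cl$ and $\cm$ be locally $\kappa$-presentable, let $G$ and $H$ preserve $\kappa$-presentable objects, and let $\cof(\ck)$ and $\cof(\cl)$ be generated by morphisms between $\kappa$-presentable objects. Then \ref{size} applies to $P$. So each cofibration of $\cp$ is a transfinite composite of pushouts of cofibrations between $\kappa$-presentable objects, which is the assertion established in the proof of \cite{MR} 3.2.

(2) When $F$ is the identity, \ref{size} is the elimination of retracts of \cite{L} A.1.5.12 and \cite{MRV} B.1.
\end{rem}

\begin{thebibliography}{MRV}
\bibitem[AR]{AR} J. Ad\'amek and J. Rosick\'y, \textit{Locally Presentable and Accessible Categories}, Cambridge University Press 1994.
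\bibitem[A]{A} T. Athorne, \textit{The coalgebraic structure of cell complexes}, Theory Appl. Categ. 26 (2012); arXiv:1202.6034.
\bibitem[B]{B} T. Beke, \textit{Sheafifiable homotopy model categories}, Math. Proc. Cambridge Philos. Soc. 129 (2000), 447--475.
\bibitem[Bi]{Bi} G. J. Bird, \textit{Limits in 2-categories of locally presentable categories}, Ph.D. thesis, University of Sydney 1984.
\bibitem[CKR]{CKR} S. Cox, M. Kamsma and J. Rosick\'y, \textit{Cellular generation revisited}, arXiv:2606.11030.
\bibitem[GKR]{GKR} R. Garner, M. K\c{e}dziorek and E. Riehl, \textit{Lifting accessible model structures}, J. Topol. 13 (2020), 59--76.
\bibitem[He]{He} S. Henry, \textit{Combinatorial and accessible weak model categories}, arXiv:2005.02360.
\bibitem[Ho]{Ho} M. Hovey, \textit{Model Categories}, Amer. Math. Soc. 1999.
\bibitem[K]{K} I. Kaplansky, \textit{Projective modules}, Ann. of Math. 68 (1958), 372--377.
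\bibitem[LRV]{LRV} M. Lieberman, J. Rosick\'y and S. Vasey, \textit{Cellular categories and stable independence}, J. Symb. Log. 88 (2023); arXiv:1904.05691.
\bibitem[L]{L} J. Lurie, \textit{Higher Topos Theory}, Princeton University Press 2009.
\bibitem[MR]{MR} M. Makkai and J. Rosick\'y, \textit{Cellular categories}, J. Pure Appl. Algebra 218 (2014); arXiv:1304.7572.
\bibitem[MRV]{MRV} M. Makkai, J. Rosick\'y and L. Vok\v{r}\'inek, \textit{On a fat small object argument}, Adv. Math. 254 (2014), 49--68.
\bibitem[P]{P} L. Positselski, \textit{Notes on limits of accessible categories}, arXiv:2310.16773.
\end{thebibliography}

\end{document}
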